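\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{claim}{Claim}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\bn}{\mathbf{n}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Nonfactorization in Segal algebras on abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every locally compact abelian group $G$, the only Segal algebra on $G$ in which each element is a finite sum of convolution products is $L^1(G)$. This settles the factorization problem for Segal algebras on abelian groups, and removes the hypothesis of invariance under characters from a theorem of Feichtinger, Graham and Lakien. We also show that in a proper Segal algebra on $G$ the products span a subspace of uncountable codimension.
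\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns a converse to P.~J.~Cohen's theorem (\cite{Co}) that every function in $L^1(G)$ is the convolution of two such functions. Throughout, $G$ is a locally compact abelian group with dual group $\Gamma$. A Segal algebra on $G$ is a dense translation invariant subspace $S$ of $L^1(G)$ which is complete under a norm $\|\cdot\|_S\ge\|\cdot\|_1$, and on which translations act isometrically and strongly continuously. Such a space is an ideal of the measure algebra $M(G)$, with $\|\mu*f\|_S\le\|\mu\|\,\|f\|_S$, and the linear span $S^2$ of the products $f*g$, $f,g\in S$, is dense in $S$ (see \cite{RS}). One says that $S$ is proper if $S\ne L^1(G)$, that $S$ factors if each of its elements is a product, and that $S$ factors weakly if $S=S^2$. The problem whether a proper Segal algebra can factor, or factor weakly, goes back to the 1970s (see \cite{W1}, \cite{W2}, \cite{FGL}). We answer it as follows.

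\begin{theorem}\label{thA}
For a Segal algebra $S$ on a locally compact abelian group $G$, the conditions below are equivalent.
\begin{enumerate}
\item[(1)] $S=L^1(G)$.
\item[(2)] $S$ factors.
\item[(3)] $S$ factors weakly.
\item[(4)] The codimension of $S^2$ in $S$ is at most countable.
\item[(5)] Every maximal ideal of $S$ is closed.
\end{enumerate}
\end{theorem}

No countability assumption is made on $G$. A category argument reduces Theorem \ref{thA} to the next statement, whose proof takes up most of the paper.

\begin{theorem}\label{thB}
Let $S$ be a Segal algebra on $G$ with closed unit ball $B$. Suppose that there is $k\in\N$ with the following property.
\begin{enumerate}
\item[(F)] For every $x\in B$ and $\e>0$ there are $f_1,g_1,\ldots,f_k,g_k\in B$ such that $\big\|x-k\sum_{j=1}^k f_j*g_j\big\|_1\le\e$.
\end{enumerate}
Then $S=L^1(G)$.
\end{theorem}

Nonfactorization was established for large classes of Segal algebras by H.-C.~Wang (\cite{W1}), J.~T.~Burnham (\cite{Bu}) and M.~Leinert (\cite{L1}). The strongest earlier result known to us is due to H.~G.~Feichtinger, C.~C.~Graham and E.~H.~Lakien (\cite{FGL}). They proved that if $S$ factors weakly, then a fixed ball of $S$ contains, for each compact $W\subset\Gamma$, a function $f$ with $\widehat f\ge1$ on $W$. They deduced that a proper character Segal algebra, a notion which requires invariance under multiplication by characters, cannot factor weakly.

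Their necessary condition does not decide the general case, because of the Wiener--Pitt phenomenon. If $\mu\in M(G)$ is not invertible and $\widehat\mu\ge1$, then $\mu*L^1(G)$ is a proper Segal algebra which satisfies that condition. Nor is there a proof valid for dense ideals of arbitrary commutative Banach algebras, since Leinert has constructed a proper abstract Segal algebra which is commutative and factors (\cite{L2}). Further examples of factorization without a bounded approximate identity are given in \cite{Wi} and \cite{DFP}.

We now describe the proof. In section 2 we show that the characters of an ultrapower $\M$ of $M(G)$ form a set which is closed under pointwise products, conjugation and moduli. For $M(G)$ itself this is the classical theory of generalized characters of Yu.~A.~\v{S}re\u{\i}der and J.~L.~Taylor (\cite{Sr}, \cite{Ta}). In section 3 we assume that $S$ is proper and satisfies (F), and we study the set $Z$ of characters of $\M$ which vanish on $B$. An extension of the theorem of \cite{FGL} shows that $Z$ is uniformly separated from its complement. This bounds an integer invariant of the elements of $Z$, which we call the height. The plan is to contradict the maximality of the height.

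Section 4 deals with elements of $Z$ of maximal height and minimal modulus. The main difficulty is that a character of $\M$ is not given by a single family of functions on $G$, so that one cannot optimize, coordinate by coordinate, over the measures on which it lives. We prove that there are only finitely many minimal moduli. This allows us to replace those measures by a class $\mc F$ which is defined coordinatewise. The attention to minimal moduli follows Taylor's theory of critical points (\cite{Ta}), and the use of weak limits to obtain finiteness is akin to the proof of the idempotent theorem by T.~It\^o and I.~Amemiya (\cite{IA}). No result of these works is needed.

In section 5 we solve an extremal problem over $\mc F$, and obtain almost invariant vectors in $L^2(G)$. In section 6 Plancherel's theorem turns these vectors into elements of $\Gamma$. Their limit lies outside $Z$, and it raises the height by one.

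Finally, we note that the bound on the number of summands in (F) cannot be omitted. Every element of the proper Segal algebra $A(\T)$ is an absolutely convergent series of products.

\section{On the characters of ultrapowers of $M(G)$}

Here we set up a pointwise calculus for functionals on an ultrapower of $M(G)$, and we prove that it preserves characters. For the generalities on ultraproducts see \cite{He}.

\begin{notation}
By an ultrapower we mean the commutative unital Banach algebra $\M=M(G)_{\mc U}$, where $\mc U$ is a countably incomplete ultrafilter on some set. Indices are denoted by $\iota$, limits in $\iota$ are taken along $\mc U$, and ``almost all $\iota$'' refers to a set in $\mc U$. We fix numbers $\e_\iota>0$ with $\lim\e_\iota=0$. Powers of elements of $\M$ are convolution powers.

For $x=(x_\iota)\in\M$ we put $|x|=(|x_\iota|)$ and $\overline x=(\overline{x_\iota})$, the bar denoting complex conjugation. We call $x$ positive, a probability, or a density, if the $x_\iota$ can be chosen to be positive measures, probability measures, or probability measures in $L^1(G)$, respectively. Representatives will always be so chosen. If $|x|\le m$, then $x=(f_\iota m_\iota)$ for some Borel functions with $|f_\iota|\le1$. The set of characters of $\M$, with its compact weak$^*$ topology, is denoted by $\Delta=\Delta(\M)$.

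An ultraproduct of ultrapowers is again an ultrapower, along the iterated ultrafilter. An ultrapower $\M'=\M_{\mc V}$ of $\M$ is called an extension of $\M$. We regard $\M$ as a subalgebra of $\M'$, and we extend each $\phi\in\M^*$ to $\M'$ by $\phi((x_n))=\lim_{\mc V}\phi(x_n)$. Extensions of extensions of $\M$, and ultraproducts of extensions of $\M$, are extensions of $\M$.
\end{notation}

\begin{lemma}\label{Lrep}
Let $\phi\in\M^*$ and let $m\in\M$ be positive. There are Borel functions $g_\iota$ with $|g_\iota|\le\|\phi\|$ such that
\[
\phi((f_\iota m_\iota))=\lim\int f_\iota g_\iota\,dm_\iota
\]
for every uniformly bounded family $(f_\iota)$ of Borel functions. Any two such families satisfy $\lim\int|g_\iota-g'_\iota|\,dm_\iota=0$.
\end{lemma}

\begin{proof}[\bf Proof.]
The left side is bounded in modulus by $\|\phi\|\lim\int|f_\iota|\,dm_\iota$. Hence it defines a bounded functional on a subspace of the Hilbert space $(L^2(m_\iota))_{\mc U}$, and it is given by an element $(g_\iota)$ of that space. Testing against $\overline{\sgn g_\iota}\,1_{\{|g_\iota|>\|\phi\|\}}$ gives $\lim\int(|g_\iota|-\|\phi\|)_+\,dm_\iota=0$, so the $g_\iota$ may be truncated. For uniqueness, test against $\overline{\sgn(g_\iota-g'_\iota)}$.
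\end{proof}

\begin{definition}
In this situation we say that $(g_\iota)$ represents $\phi$ on $m$. Let $F:\C^d\to\C$ be continuous and $\phi_1,\ldots,\phi_d\in\M^*$. We define $F(\phi_1,\ldots,\phi_d)\in\M^*$ by
\[
F(\phi_1,\ldots,\phi_d)(x)=\lim\int F(g^1_\iota,\ldots,g^d_\iota)\,dx_\iota,
\]
where $(g^j_\iota)$ represents $\phi_j$ on some $m\ge|x|$. By Lemma \ref{Lrep} the choices are immaterial. In the same way we define $\phi x=(g_\iota x_\iota)\in\M$.
\end{definition}

\begin{remark}\label{Rcalc}
We shall use the following facts without comment.
\begin{enumerate}
\item[(i)] The functionals $\phi\psi$, $\overline\phi$, $|\phi|^t$ obey all pointwise identities and inequalities, where $\phi\le\psi$ means that $\phi(m)\le\psi(m)$ for positive $m$. The constant $1$ is the character $x\mapsto\lim x_\iota(G)$.
\item[(ii)] We have $(\phi\psi)(x)=\psi(\phi x)$ and $\overline\phi(x)=\overline{\phi(\overline x)}$. Thus the product is separately weak$^*$ continuous, and conjugation is weak$^*$ continuous.
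\item[(iii)] For positive $m$ we have $|\phi|(m)=\sup\{|\phi(x)|:|x|\le m\}$. Thus $|\phi|(m)$ is a weak$^*$ lower semicontinuous function of $\phi$.
\item[(iv)] If $\|\phi\|\le1$, $m$ is positive and $\phi(m)=\|m\|$, then the constant $1$ represents $\phi$ on $m$.
\item[(v)] The calculus commutes with ultraproducts of functionals, since representing families can be put together.
\end{enumerate}
\end{remark}

\begin{proposition}\label{Pchar}
Let $\phi\in\M^*$ with $\|\phi\|=\phi(\delta_0)=1$. Then $\phi\in\Delta$ if and only if, for every probability $m$ and every $(g_\iota)$ which represents $\phi$ on $m+m*m$,
\begin{equation}\label{eqmult}
\lim\iint|g_\iota(s+t)-g_\iota(s)g_\iota(t)|^2\,dm_\iota(s)\,dm_\iota(t)=0.
\end{equation}
Consequently, if $\chi,\psi\in\Delta$ and $t>0$, then $\chi\psi$, $\overline\chi$ and $|\chi|^t$ belong to $\Delta$.
\end{proposition}

\begin{proof}[\bf Proof.]
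Any two elements of $\M$ are dominated by multiples of one probability, so \eqref{eqmult} implies that $\phi$ is multiplicative. Conversely, let $\phi\in\Delta$. We drop the index $\iota$ and put $p(s,t)=g(s+t)-g(s)g(t)$. Multiplicativity, applied to almost extremal families, gives
\begin{equation}\label{eqcut}
\lim\ \sup_{|f|,|f'|\le1}\Big|\iint p(s,t)f(s)f'(t)\,dm(s)\,dm(t)\Big|=0.
\end{equation}
Let $y\in\M$ be the image of $\overline p\cdot(m\otimes m)$ under addition. Then $|y|\le2\,m*m$, and \eqref{eqcut} gives $\phi(y)=\lim\iint|p|^2\,dm\,dm$. It suffices to show that $y$ is quasinilpotent.

The sum $s_1+t_1+\cdots+s_n+t_n$ does not change when the $t_j$ are permuted. Hence $y^n$ is the image of the measure on $G^{2n}$ whose density with respect to $m^{\otimes2n}$ is $\frac1{n!}\sum_{\sigma}\prod_j\overline{p(s_j,t_{\sigma(j)})}$, the sum being over all permutations. Estimating the $L^1$ norm of this density by its $L^2$ norm, we get
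\[
\|y^n\|^2\le\frac1{n!}\sum_\sigma\lim\int\prod_{j=1}^n p(s_j,t_j)\,\overline{p(s_j,t_{\sigma(j)})}\,dm^{\otimes2n}.
\]
If $\sigma(j)\ne j$, then $p(s_j,t_j)$ is the only factor which involves both $s_j$ and $t_j$. Integrating first in these two variables, we see from \eqref{eqcut} that the term vanishes. Thus $\|y^n\|^2\le4^n/n!$, as required.

The last assertion follows because \eqref{eqmult} is preserved by the three operations.
\end{proof}

We write $\Delta^+=\{\rho\in\Delta:\rho\ge0\}$. This set is compact.

\section{The hull of $S$ and the height of its elements}

From now on, until the proof of Theorem \ref{thB} is complete, we assume that $S$ satisfies (F) and that $S\ne L^1(G)$. In this section we derive from (F) a uniform separation property, Lemma \ref{Lsep}, which is the only consequence of (F) that we use. We then define the height.

\begin{definition}
For an ultrapower $\M$, the set of all $(x_\iota)$ with $x_\iota\in B$ is denoted by $B(\M)$, or simply by $B$. It is absolutely convex, it lies in the unit ball of $\M$, and it is stable under convolution by elements of that ball. It inherits (F). We put
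\[
Z=\{\chi\in\Delta:\chi(x)=0\text{ for all }x\in B\},\qquad Z_V=\{\chi\in Z:\chi(V)=1\},
\]
where $V$ is a density. These sets are compact. An element of $Z$ is called regular if it belongs to $Z_V$ for some density $V$.
\end{definition}

\begin{lemma}\label{Lreg}
Some ultrapower has a regular element in $Z$.
\end{lemma}

\begin{proof}[\bf Proof.]
For each $n$ there is $f_n\in L^1(G)$ of norm one whose $L^1$ distance from $nB$ is at least $1/2$. Otherwise successive approximation would give $S=L^1(G)$. Choose probability measures $V_n\in L^1(G)$ with $\|V_n*f_n-f_n\|_1\to0$, and take the ultrapower along a free ultrafilter on $\N$. The closed span $J$ of $B$ is an ideal which does not contain $f=(f_n)$, and $(\delta_0-V)*f=0$. So $\delta_0-V$ is not invertible modulo $J$, and some character vanishes on both $J$ and $\delta_0-V$.
\end{proof}

We fix the constants
\[
c=\frac1{40k^4},\qquad r=1-\frac c2.
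\]
The next lemma is modelled on \cite[Theorem 1.3]{FGL}. An average over phases replaces self-adjointness, which is not available on $\Delta$.

\begin{lemma}\label{Lsep}
Let $K$ be a compact set of characters of $M(G)$, or of an ultrapower, none of which vanishes on $B$. Then there are $x_1,\ldots,x_n\in B$ and numbers $p_j\ge0$ with sum $1$ such that
\[
\sum_{j=1}^n p_j|\psi(x_j)|\ge c\qquad\text{for all }\psi\in K.
\]
\end{lemma}

\begin{proof}[\bf Proof.]
Write $\widehat x(\psi)=\psi(x)$. By the Hahn--Banach theorem in $C(K)$, it is enough to find, for a given Radon probability $\pi$ on $K$, an $x\in B$ with $\int|\widehat x|\,d\pi>c$. Put $A=\sup_{x\in B}\int\log|\widehat x|\,d\pi\le0$. Jensen's formula gives $\int_{\T^n}\log|\sum_j z_ja_j|\,dz\ge\log\max_j|a_j|$ for all scalars $a_j$. Averaging over the elements $\frac1n\sum_jz_jy_j$ of $B$, we obtain
\begin{equation}\label{eqmahler}
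A\ge\int\log\max_j|\widehat{y_j}|\,d\pi-\log n\qquad(y_1,\ldots,y_n\in B).
\end{equation}
By compactness, finitely many elements of $B$ have no common zero on $K$. So $A>-\infty$.

Take $x\in B$ with $\log|\widehat x|$ integrable, take $0<\e<1/2$, and let $f_j,g_j$ be given by (F). Let $R$ be the maximum of the $2k+1$ functions $|\widehat x|,|\widehat{f_j}|,|\widehat{g_j}|$. Then $|\widehat x|\le k^2R^2+\e$ and $|\widehat x|\le R$, so
\[
\log R\ge\tfrac12\log|\widehat x|-\log(2k)+1_{\{|\widehat x|\le2\e\}}\log|\widehat x|.
\]
We apply \eqref{eqmahler}, let $\e\to0$, and take the supremum over $x$. The result is $A\ge A/2-\log(6k^2)$, that is, $e^A\ge1/(36k^4)>c$. Jensen's inequality completes the proof.
\end{proof}

\begin{corollary}\label{Csep}
The following hold, (i)--(iv) being valid in every ultrapower.
\begin{enumerate}
\item[(i)] If $\psi\in\Delta\setminus Z$, then $|\psi(x)|\ge c$ for some $x\in B$. Hence both membership and non-membership in $Z$ are preserved by ultraproducts.
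\item[(ii)] If $\chi\in Z$ and $t\ge0$, then $\chi|\chi|^t\in Z$.
\item[(iii)] If $K\subset\Delta\setminus Z$ is compact, there is a positive $w$ with $\|w\|\le1$ such that $|\chi-\psi|(w)\ge c$ for all $\chi\in Z$ and $\psi\in K$.
\item[(iv)] Let $\chi\in\Delta$ have idempotent modulus, and let $K\subset\Delta^+$ be a compact set with $\chi K\cap Z=\emptyset$. Then there is $y\in B$ with $(\chi\rho)(y)\ge c^2$ for all $\rho\in K$.
\item[(v)] For every compact $W\subset\Gamma$ there is $f$ in the unit ball of $S$ with $\widehat f\ge c^2$ on $W$.
\end{enumerate}
\end{corollary}

\begin{proof}[\bf Proof.]
Part (i) is the case of a singleton. The path $t\mapsto\chi|\chi|^t$ is norm continuous on $[0,\infty)$, so (ii) follows from (i) by connectedness. For (iii), take $w=\sum p_j|x_j|$.

For (iv), apply Lemma \ref{Lsep} to $\chi K$ and put $x_j'=\overline\chi^{\,2}\,\overline{x_j}$. Since $\chi\overline\chi^{\,2}=\overline\chi$, we have $(\chi\rho)(x_j')=\overline{(\chi\rho)(x_j)}$. So $y=\sum p_j\,x_j*x_j'$ works.

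Part (v) is the conclusion of \cite[Theorem 1.3]{FGL}. As $S$ is dense in $L^1(G)$, Lemma \ref{Lsep} applies to $W$, and we take $f=\sum p_j\,x_j*x_j^*$ with the usual involution of $L^1(G)$.
\end{proof}

\begin{definition}\label{Dheight}
The height of a regular $\chi\in Z$ is the largest $n\ge0$ for which there are $\alpha_1,\ldots,\alpha_n\in Z$ and $\beta_1,\ldots,\beta_n\in\Delta\setminus Z$ with
\begin{equation}\label{eqheight}
|\chi|+\sum_{l=1}^n|\alpha_l-\beta_l|\le1.
\end{equation}
Corollary \ref{Csep}(iii), applied to $\{\beta_1,\ldots,\beta_n\}$, shows that $n\le1/c$. Let $n_0$ be the largest height that occurs in any ultrapower; it exists by Lemma \ref{Lreg}. We denote by $Y=Y(\M)$ the set of regular elements of height $n_0$, and we put $Y_V=Y\cap Z_V$.
\end{definition}

By Corollary \ref{Csep}(i), membership in $Y$ is preserved by ultraproducts, and in particular by extensions.

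\begin{lemma}\label{Lheight}
Let $\chi\in Y$ and let $\chi'\in Z$ be regular.
\begin{enumerate}
\item[(i)] If $|\chi'|\le|\chi|$, then $\chi'\in Y$.
\item[(ii)] If $\alpha\in Z$, $\beta\in\Delta$ and $|\chi'|+|\alpha-\beta|\le|\chi|$, then $\beta\in Z$.
\item[(iii)] If $\rho\in\Delta^+$ and $|\chi'|\le|\chi|\rho$, then $\chi\rho\in Z$.
\end{enumerate}
\end{lemma}

\begin{proof}[\bf Proof.]
Part (i) is clear. If (ii) failed, $\chi'$ would have height greater than $n_0$. Part (iii) is (ii) with $\alpha=\chi$ and $\beta=\chi\rho$.
\end{proof}

\section{Minimal characters and the dominating class}

The aim of this section is Proposition \ref{Pdom}, which provides the class $\mc F$. The main step towards it is the finiteness statement of Proposition \ref{Pwidth}. We fix an ultrapower $\M_0$ and a density $V\in\M_0$. All ultrapowers in this section are extensions of $\M_0$.

\begin{definition}
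An element $\chi$ of $Z_V$ is minimal if every $\chi'\in Z_V$ with $|\chi'|\le|\chi|$ satisfies $|\chi'|=|\chi|$. Two elements $\chi,\psi$ of $Z_V$ are compatible if some $\chi'\in Z_V$ satisfies $|\chi'|\le|\chi||\psi|$.
\end{definition}

\begin{remark}\label{Rmin}
(i) The sets $\{\chi'\in Z_V:|\chi'|\le|\chi|\}$ are compact. By Zorn's lemma, for every $\chi\in Z_V$ there is a minimal $\chi'$ with $|\chi'|\le|\chi|$.

(ii) A minimal $\chi$ has idempotent modulus, since $\chi|\chi|\in Z_V$. If it is compatible with $\psi$, then $|\chi|\le|\psi|$.

(iii) By Lemma \ref{Lheight}(iii), elements $\chi,\psi$ of $Y_V$ are compatible if and only if $\chi|\psi|\in Z$. Hence incompatibility in $Y_V$ is preserved by ultraproducts.
\end{remark}

We need two lemmas about limits of sequences. The first produces compatible limits, and the second will keep limits outside $Z$.

\begin{lemma}\label{Lcluster}
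Every sequence in $Z_V(\M)$ has a subsequence $(\chi_i)$ with the following property. In every extension $\M'$ of $\M$, and for all free ultrafilters $\mc P,\mc Q$ on $\N$, the weak$^*$ limits $\chi_{\mc P}=\lim_{\mc P}\chi_i$ and $\chi_{\mc Q}=\lim_{\mc Q}\chi_i$, taken in $\Delta(\M')$, are compatible.
\end{lemma}

\begin{proof}[\bf Proof.]
Let $d\ge1$ and $n\ge2d+1$. For an injective map $\tau:\{0,\ldots,2d\}\to\{1,\ldots,n\}$ put
\[
\Pi_\tau(\psi_1,\ldots,\psi_n)=\psi_{\tau(0)}\cdots\psi_{\tau(d)}\,\overline{\psi_{\tau(d+1)}}\cdots\overline{\psi_{\tau(2d)}}.
\]
This expression is weak$^*$ continuous in each variable separately. For $i_1<\cdots<i_n$, let $C_d(i_1,\ldots,i_n)$ be the closure of the set of arrays
\[
\big(\Pi_\tau(\chi_{i_1},\ldots,\chi_{i_n})(y)\big)_\tau,\qquad y\in B(\M).
\]
It is a compact convex subset of a fixed finite dimensional polydisc, and it does not change when $\M$ is replaced by an extension. By Ramsey's theorem and diagonalization, we pass to a subsequence such that, for all $d$ and $n$, these sets converge in the Hausdorff metric as $i_1\to\infty$. The limit $C_{d,n}$ is compact and convex. Let $\M'$, $\mc P$, $\mc Q$ be given, and put $\phi=\frac12(\chi_{\mc P}+\chi_{\mc Q})$ and $\phi_d=\phi|\phi|^{2d}$.

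\begin{claim}
Each $\phi_d$ vanishes on $B(\M')$.
\end{claim}

\begin{proof}[\bf Proof of the claim.]
Let $y\in B(\M')$ and $a=\phi_d(y)$. Let $\psi_1,\ldots,\psi_n\in\{\chi_{\mc P},\chi_{\mc Q}\}$. Taking limits successively in $i_n,\ldots,i_1$, we see that the array $(\Pi_\tau(\psi_1,\ldots,\psi_n)(y))_\tau$ lies in $C_{d,n}$. The average of these $2^n$ arrays has all its entries equal to $a$, and it also lies in $C_{d,n}$. Hence there are $y_n\in B(\M)$ and $i_1<\cdots<i_n$ whose array is within $1/n$ of $a$ in every entry.

Taking an ultraproduct over $n$, we obtain an ultrapower, an element $y'$ of $B$ and a sequence $(\chi'_s)$ in $Z$ such that
\[
\big(\chi'_{s_0}\cdots\chi'_{s_d}\,\overline{\chi'_{s_{d+1}}}\cdots\overline{\chi'_{s_{2d}}}\big)(y')=a
\]
whenever $s_0,\ldots,s_{2d}$ are distinct. Let the indices tend to infinity one at a time, along the same free ultrafilter. We get $(\chi''|\chi''|^{2d})(y')=a$ for some $\chi''\in Z$. By Corollary \ref{Csep}(ii), $a=0$.
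\end{proof}

Let $\phi_\infty$ be a weak$^*$ cluster point of $(\phi_d)$, and consider the closed ideal
\[
J=\{x\in\M':\phi_\infty(x*y)=0\text{ for all }y\in\M'\}.
\]
Each $\phi_d$ is a convex combination of characters which take the value $1$ at $V$. So $\delta_0\notin J$ and $\delta_0-V\in J$. By the claim, $B\subset J$. Put $\rho=|\chi_{\mc P}||\chi_{\mc Q}|$. Then $|\phi|\le\frac12(1+\rho)$, and every $\rho^j$ is a character. Since $t^j(1-t)\le1/(j+1)$ on $[0,1]$, we have
\[
\big|\phi_d\big(((1-\rho)x)*y\big)\big|\le\|x\|\,\|y\|\,4^{-d}\sum_{j=0}^{2d}\binom{2d}{j}\frac1{j+1}\longrightarrow0.
\]
Thus $(1-\rho)x\in J$ for every $x$. A character $\chi'$ which vanishes on $J$ belongs to $Z_V$ and satisfies $\chi'=\chi'\rho$. Hence $|\chi'|\le\rho$.
\end{proof}

\begin{lemma}\label{Lyoung}
Let $P$ be a Borel probability on a compact metric space $X$, and let $f_{ij}:X\to[0,1]$ be continuous, with $\int f_{ij}\,dP\ge a>0$ for $i<j$. Then there are $x\in X$ and free ultrafilters $\mc P,\mc Q$ on $\N$ such that $\lim_{i\to\mc P}\lim_{j\to\mc Q}f_{ij}(x)>0$.
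\end{lemma}

\begin{proof}[\bf Proof.]
This is a standard Young measure argument. Put $F_j(x)=(f_{ij}(x))_i\in[0,1]^\N$, and fix a metric on this cube. Let $\Lambda_j$ be the law of $(x,F_j(x))$, and let $\Lambda$ be the weak$^*$ limit of a subsequence of $(\Lambda_j)$. The continuous functions $d_{n,N}(x,z)=\min_{n\le j\le N}\dist(z,F_j(x))$ decrease, as $N\to\infty$, to a function $d_n$. For fixed $x$ the convergence is uniform in $z$. Since $\int d_n\,d\Lambda_j=0$ for $j\ge n$, we get
\[
\int d_n\,d\Lambda\le\int d_{n,N}\,d\Lambda\le\int\sup_z\,(d_{n,N}-d_n)(x,z)\,dP(x)\longrightarrow0\qquad(N\to\infty).
\]
So for $\Lambda$-almost every $(x,z)$, the point $z$ is a cluster point of $(F_j(x))_j$. Also $\int z_i\,d\Lambda\ge a$ for all $i$, whence $\int\limsup_iz_i\,d\Lambda\ge a$ by Fatou's lemma. We choose $(x,z)$ and $\mc Q$ with $z=\lim_{\mc Q}F_j(x)$ and $\limsup_iz_i>0$, and then $\mc P$ with $\lim_{\mc P}z_i>0$.
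\end{proof}

\begin{proposition}\label{Pwidth}
There is a finite bound, valid in all extensions of $\M_0$, for the number of pairwise incompatible elements of $Y_V$.
\end{proposition}

\begin{proof}[\bf Proof.]
Suppose not. An ultraproduct gives an extension $\M$ and an infinite sequence $(\chi_i)$ in $Y_V$ with $\chi_i|\chi_j|\notin Z$ for $i\ne j$. We may assume that it has the property of Lemma \ref{Lcluster}. Let $\alpha_{il},\beta_{il}$, $l\le n_0$, satisfy \eqref{eqheight} for $\chi_i$. Let $\mc C$ be the countable set consisting of the $\beta_{il}$ and of the $\chi_i|\chi_j|$ with $i<j$. It is disjoint from $Z$.

Let $X_0$ be the closure in $\C^{\mc C}$ of $\{(\psi(x))_{\psi\in\mc C}:x\in B(\M)\}$. This space is compact and metrizable. If $\M'$ is the extension of $\M$ along a free ultrafilter on $\N$, then every point of $X_0$ comes from an element of $B(\M')$. We apply Lemma \ref{Lsep} to the finite subsets of $\mc C$ and take a weak$^*$ limit. This gives a probability on $X_0$ for which the modulus of each coordinate has mean at least $c$.

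Now use Lemma \ref{Lyoung} on $X_0^{n_0+1}$, with the product measure and $a=c^{n_0+1}$. We obtain $x_0,\ldots,x_{n_0}\in B(\M')$ and free ultrafilters $\mc P,\mc Q$ such that
\[
\lim_{i\to\mc P}\lim_{j\to\mc Q}\ \big|(\chi_i|\chi_j|)(x_0)\big|\prod_{l=1}^{n_0}|\beta_{il}(x_l)|>0.
\]
Take weak$^*$ limits in $\Delta(\M')$, and put $\rho=\lim_{\mc Q}|\chi_j|$. The inequality shows that $\chi_{\mc P}\rho$ and the characters $\lim_{\mc P}\beta_{il}$ lie outside $Z$. Since \eqref{eqheight} passes to weak$^*$ limits, $\chi_{\mc P}\in Y_V$. By Lemma \ref{Lcluster}, some $\chi'\in Z_V$ satisfies $|\chi'|\le|\chi_{\mc P}||\chi_{\mc Q}|\le|\chi_{\mc P}|\rho$. This contradicts Lemma \ref{Lheight}(iii).
\end{proof}

\begin{corollary}\label{Cunique}
Let $\theta\in Y_V(\M_0)$. There are an extension $\M$, an idempotent $h\in\Delta^+(\M)$ with $h\le|\theta|$, and a positive $\nu\in\M$ with $h(\nu)=0$, such that the following hold.
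\begin{enumerate}
\item[(i)] $\theta h$ is a minimal element of $Z_V(\M)$.
\item[(ii)] In every extension $\M'$ of $\M$ there is a minimal $\chi'\in Z_V$ such that $|\chi'|\le h$, and $|\chi'|\le|\psi|$ for every $\psi\in Y_V(\M')$ with $|\psi|(\nu)=0$.
\end{enumerate}
\end{corollary}

\begin{proof}[\bf Proof.]
Choose $\M$ and pairwise incompatible $\chi_1,\ldots,\chi_d\in Y_V(\M)$ with $d$ as large as possible. We may take the $\chi_j$ minimal. One of them, say $\chi_1$, is compatible with $\theta$. Put $h=|\chi_1|$. Then $h\le|\theta|$, and $\theta h\in Z_V$ by Lemma \ref{Lheight}(iii). As $|\theta h|=h$, we have (i). For $j\ge2$ the idempotent $|\chi_j|(1-h)$ is nonzero, so there is a probability $\nu_j$ with $|\chi_j|(\nu_j)=1$ and $h(\nu_j)=0$. Put $\nu=\sum_{j\ge2}\nu_j$.

In $\M'$, choose minimal $\chi_j'$ with $|\chi_j'|\le|\chi_j|$. These are pairwise incompatible elements of $Y_V$. The restriction $\psi_j$ of $\chi'_j$ to $\M$ lies in $Z_V(\M)$, and
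\[
|\psi_j|(m)\le|\chi_j'|(m)\le|\chi_j|(m)
\]
for every positive $m\in\M$. The minimality of $\chi_j$ in $\M$ forces equality. Hence $|\chi'_j|(\nu)\ge1$ for $j\ge2$. By the choice of $d$, each $\psi\in Y_V(\M')$ is compatible with some $\chi_j'$, and then $|\chi'_j|\le|\psi|$. If $|\psi|(\nu)=0$, then $j=1$. So $\chi'=\chi_1'$ satisfies (ii).
\end{proof}

If $\mc F=(\mc F_\iota)$ is a family of sets of probability measures on $G$, we write $u\in\mc F$ to mean that $u$ is given with a representative such that $u_\iota\in\mc F_\iota$ for almost all $\iota$.

\begin{proposition}\label{Pdom}
Let $\theta$, $\M$, $h$ be as in Corollary \ref{Cunique}, and let $0<\eta<1$. There is a family $\mc F=(\mc F_\iota)$ with the following properties.
\begin{enumerate}
\item[(i)] $h(u)\ge1-\eta$ for every $u\in\mc F$.
\item[(ii)] For every probability $m\in\M$ with $h(m)=1$ there is $v\in\mc F$ such that
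\[
\rho\in\Delta^+,\quad\rho(V)=1,\quad\rho(m)\le1-\eta\quad\Longrightarrow\quad\rho(v)<r.
\]
\end{enumerate}
\end{proposition}

\begin{proof}[\bf Proof.]
Put $\chi=\theta h\in Y_V$. Take $\alpha_l,\beta_l$, $l\le n_0$, which satisfy \eqref{eqheight} for $\chi$, and fix $x_l\in B(\M)$ with $|\beta_l(x_l)|\ge c$. In $\M$, or in an extension of $\M$, let $Y^*$ be the set of all $\psi\in Z_V$ with $|\psi|(\nu)=0$ for which there are $\alpha'_l\in Z$ and $\beta'_l\in\Delta$ with
\[
|\beta'_l(x_l)|\ge c\quad(l\le n_0),\qquad|\psi|+\sum_l|\alpha'_l-\beta'_l|\le1.
\]
Then $\chi\in Y^*\subset Y_V$. We first describe $Y^*$ coordinatewise.

Let $\mc F^n_\iota$ be the set of probability measures $u$ on $G$ for which there are $a_1,\ldots,a_n$ in the unit ball of $M(G)$ and $b_1,\ldots,b_n\in B$ with the following property: no system of Borel functions $g,g_l,g'_l$ ($l\le n_0$), bounded by $1$, satisfies all the relations below up to an error $1/n$.
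\begin{enumerate}
\item[(a)] $f(0)=1$ and $\int f\,d(a_i*a_j)=\int f\,da_i\int f\,da_j$, for every $f$ in the system.
\item[(b)] $\int g\,db_i=0$ and $\int g_l\,db_i=0$.
\item[(c)] $\int g\,dV_\iota=1$, $\int|g|\,d\nu_\iota=0$ and $|\int g'_l\,dx_{l,\iota}|\ge c$.
\item[(d)] $\int\big(|g|+\sum_l|g_l-g'_l|\big)\,d|a_i|\le\|a_i\|$.
\item[(e)] $\int|g|\,du\le1-\eta$.
\end{enumerate}
These sets increase with $n$. An index of an extension of $\M$ lies over an index $\iota$, and we attach to it the same set $\mc F^n_\iota$.

\begin{claim}
Let $u$ be a probability, with a given representative, in $\M$ or in an extension. Then $u\in\mc F^n$ for some $n$ if and only if $|\psi|(u)>1-\eta$ for all $\psi\in Y^*$.
\end{claim}

\begin{proof}[\bf Proof of the claim.]
Let $u\in\mc F^n$. The measures which witness this form elements $a_i,b_i$ of the ultrapower. Suppose that $\psi\in Y^*$ and $|\psi|(u)\le1-\eta$. Represent $\psi,\alpha'_l,\beta'_l$ on a positive element which dominates the finitely many elements occurring in (a)--(e), including $\delta_0$. For almost all indices, the representing functions satisfy (a)--(e) up to $1/n$. This is impossible.

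Conversely, suppose that $u\notin\mc F^n$ for all $n$. Given $n$, elements $a_1,\ldots,a_n$ of the unit ball of the ultrapower and $b_1,\ldots,b_n\in B$, there is a system as above for almost every index. Integration against these systems defines functionals of norm at most $1$. Take a joint weak$^*$ cluster point as $n$ and the two finite sets increase. By (a) it consists of characters $\psi,\alpha'_l,\beta'_l$. By (b)--(e) and Remark \ref{Rcalc}(iii), we have $\psi\in Y^*$ and $|\psi|(u)\le1-\eta$.
\end{proof}

Since $\chi\in Y^*$, every $\mc F^n$ satisfies (i). Suppose that each $\mc F^n$ fails (ii), for a probability $m_n$ with $h(m_n)=1$. Consider the compact sets
\[
K_n=\{\rho\in\Delta^+(\M):\rho(V)=1,\ \rho(m_n)\le1-\eta\}.
\]
Our supposition is that
\begin{equation}\label{eqfail}
\text{for every }v\in\mc F^n\text{ there is }\rho\in K_n\text{ with }\rho(v)\ge r.
\end{equation}
By the claim $\delta_0\in\mc F^n$ for large $n$, so $K_n\ne\emptyset$ for such $n$. The minimality of $\chi$ gives $\chi K_n\cap Z=\emptyset$. By Corollary \ref{Csep}(iv) there are $y_n\in B(\M)$ with $(\chi\rho)(y_n)\ge c^2$ for $\rho\in K_n$.

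Let $\M'$ be the extension of $\M$ along a free ultrafilter $\mc V$ on $\N$, and put $y=(y_n)$. Let $K\subset\Delta^+(\M')$ be the closure of the set of all ultraproducts $(\rho_n)$ with $\rho_n\in K_n$. Every $\rho\in K$ satisfies $\rho(V)=1$ and $(\chi\rho)(y)\ge c^2$. Let $\chi'$ be given by Corollary \ref{Cunique}(ii), and put $h'=|\chi'|$. If $\chi'\rho\in Z$ for some $\rho\in K$, then Lemma \ref{Lheight}(iii) gives $\chi\rho\in Z$, which is false. So $\chi'K$ is a compact set disjoint from $Z$. Corollary \ref{Csep}(iii) yields a positive $w\in\M'$ with $\|w\|\le1$ and
\[
(1-\rho)(h'w)=|\chi'-\chi'\rho|(w)\ge c\qquad(\rho\in K).
\]
The probability $v=h'w/\|h'w\|$ therefore satisfies $\rho(v)\le1-c$ for all $\rho\in K$.

On the other hand $h'(v)=1$, so $|\psi|(v)=1$ for all $\psi\in Y^*(\M')$. By the claim, $v\in\mc F^N$ for some $N$. Writing $v=(v_n)$, we have $v_n\in\mc F^N\subset\mc F^n$ for $\mc V$-almost all $n$. Now \eqref{eqfail} gives $\rho\in K$ with $\rho(v)\ge r>1-c$, a contradiction. Hence some $\mc F^n$ satisfies (ii).
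\end{proof}

\section{The basic inequality and almost invariant vectors}

In this section we show that every probability $m$ with $h(m)=1$ has almost invariant vectors in $L^2(G)$ which are carried by $|\theta|$ (Proposition \ref{Pinv}). We measure how widely the powers $u^L$, $u\in\mc F$, are spread out. The basic inequality says that the same spread can be reached with a smaller exponent, unless $L$ is bounded. An almost optimal $u^L$ cannot then be spread much further by powers of $m$, and this gives the vectors.

\begin{notation}\label{Nset}
Choose an ultrapower $\M_0$, a density $V_0$ and a minimal element $\theta$ of $Z_{V_0}$ which belongs to $Y$. Then $|\theta|$ is idempotent. For a set $U\subset G$, let $jU$ be its $j$-fold sum, with $0U=\{0\}$. For each $\iota$ we make the following choices, suppressing the index.
\begin{enumerate}
\item[(i)] $U_0$ is a compact symmetric neighbourhood of $0$ with $\|\delta_t*V_0-V_0\|\le\e_\iota$ for all $t\in2U_0$.
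\item[(ii)] $D\ge2$ is such that $D$ translates of $U_0$ cover $2U_0$, and $N\in\N$ is such that $D^{1/N}\le1+\e_\iota$.
\item[(iii)] $U$ is a compact symmetric neighbourhood of $0$ with $NU\subset U_0$, and $V\in L^1(G)$ is a probability measure carried by $U$.
\end{enumerate}
Then $V*V_0=V_0$ in $\M_0$, so $\theta\in Y_V$. Let $\M$ and $h$ be given by Corollary \ref{Cunique}. We work in $\M$ from now on, and we transfer the above choices to its index set.

In this section we also fix $q$ with $r^{1/4}\le q<1$, and $\eta>0$ with $1-2\eta>q^{1/8}$. We let $\mc F$ be given by Proposition \ref{Pdom}.
\end{notation}

We first turn the spectral information of Proposition \ref{Pdom} into an inequality between measures.

\begin{lemma}\label{Lexp}
Let $u=(u_\iota)$ be a probability with $h(u)\ge1-\eta$. There are $v\in\mc F$ and integers $i,b\ge1$ such that the following holds for almost all $\iota$. For every positive multiple $L'$ of $b$ there are finitely many positive measures $e_l$, $l\ge0$, with
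\begin{equation}\label{eqexp}
(v_\iota*V_\iota^i)^{L'}\le\sum_le_l*u_\iota^l,\qquad\sum_l\|e_l\|\max\{1,r^{\,l/4-L'}\}\le q^{-L'/2}.
\end{equation}
\end{lemma}

\begin{proof}[\bf Proof.]
Let $v$ be given by Proposition \ref{Pdom}(ii) for $m=hu/\|hu\|$. If $\rho\in\Delta^+$ and $\rho(u)\le1-2\eta$, then $\rho(m)\le1-\eta$. So $\rho(V)<1$ on the compact set where $\rho(u)\le1-2\eta$ and $\rho(v)\ge r$. Hence, for a large $i$, the element $a=v*V^i$ satisfies $\rho(a)<r$ whenever $\rho(u)\le1-2\eta$.

If $\psi\in\Delta$ and $|\psi(a)|\ge r$, it follows that $|\psi|(u)>1-2\eta$. By compactness there are $E_1,\ldots,E_d\in\M$ with $|E_j|\le u$ such that
\begin{equation}\label{eqcover}
|\psi(a)|\ge r\quad\Longrightarrow\quad\max_j|\psi(E_j)|>1-2\eta\qquad(\psi\in\Delta).
\end{equation}
For an integer $b\ge0$ and a multi-index $\bn$ of length $d$, put $\omega(b,\bn)=\max\{1,r^{|\bn|/4-b}\}$. This weight is submultiplicative. Let $\mc A$ be the Banach algebra of power series in $X_0$ and $X=(X_1,\ldots,X_d)$, with coefficients in $\M$ and norm
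\[
\Big\|\sum e_{b,\bn}X_0^bX^\bn\Big\|=\sum\|e_{b,\bn}\|\,\omega(b,\bn).
\]
Let $\mc J$ be the closed ideal generated by the elements $X_j-E_j$, $1\le j\le d$.

A character of $\mc A/\mc J$ restricts to some $\psi\in\Delta$ and sends $X_0$ to a number $z$. Since $\|X_0\|=1/r$ and $\|X_0X_j^4\|=1$, we have $|z|\le1/r$ and $|z|\,|\psi(E_j)|^4\le1$. By \eqref{eqcover},
\[
|z\psi(a)|\le(1-2\eta)^{-4}<q^{-1/2}.
\]
The spectral radius formula now gives $b\ge1$ such that $a^bX_0^b$ is congruent modulo $\mc J$ to a series of norm less than $q^{-b/2}$. Because $\omega\ge1$ and $\|E_j\|\le1$, the substitution $X_j=E_j$ is a contractive homomorphism into the algebra of absolutely convergent power series in $X_0$ over $\M$. It vanishes on $\mc J$. Comparing the coefficients of $X_0^b$, we get
\[
a^b=\sum_\bn e_\bn*E^\bn,\qquad\sum_\bn\|e_\bn\|\,\omega(b,\bn)<q^{-b/2}.
\]
We may assume that the sum is finite, after moving a small tail into the constant term. Choose representatives with $|E_{j,\iota}|\le u_\iota$. Adjust the representative of the constant term so that the identity holds for every $\iota$. Taking absolute values and grouping the terms with $|\bn|=l$, we obtain \eqref{eqexp} for $L'=b$ and almost all $\iota$. For these $\iota$, the case $L'=nb$ follows by taking the $n$th power, since the weight is submultiplicative.
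\end{proof}

Fix now a probability $m\in\M$ with $h(m)=1$. We may assume that $m_\iota$ is carried by a compact symmetric neighbourhood $C$ of $0$, depending on $\iota$. Put $\ell(z)=\inf\{n\ge0:z\in nC\}$. Since $2C\subset C+F$ for a finite set $F$, we have $nC\subset C+(n-1)F$, so the Haar measure of $nC$ grows polynomially. Hence a multiple $\kappa$ of $(1+\e_\iota)^{-\ell}$ has integral $1$. The function $\kappa$ is symmetric, it is positive near $0$, and
\begin{equation}\label{eqkappa}
\kappa(z+t)\le(1+\e_\iota)\kappa(z)\qquad(z\in G,\ t\in C).
\end{equation}
The next definition and the two lemmas after it refer to a single index $\iota$.

\begin{definition}
For an integer $j\ge0$ put $U_j=U_0+jU$, and for a real $f\in C_0(G)$ put $f^{[j]}(z)=\max_{t\in U_j}f(z+t)$. Let $T>0$. We call $f$ a $(j,T)$ test function if $0\le f\le1$ and $\|f^{[j]}*\kappa\|_\infty\le1/T$. For a positive $x\in M(G)$ we set
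\[
Q_{j,T}(x)=\sup\Big\{\int f\,dx:\ f\text{ is a }(j,T)\text{ test function}\Big\}.
\]
A quadruple $(u,L,j,T)$, with $u$ a probability measure and $L\ge1$ an integer, is called spread if $Q_{j,T}(u^L)\le q^L$. It is called admissible if in addition $u\in\mc F_\iota$. Its cost is the number $Tq^{-L}D^{4j/N}$.
\end{definition}

\begin{lemma}\label{LQ}
The functional $Q_{j,T}$ is monotone and sublinear. For positive $x,y\in M(G)$ the following hold.
\begin{enumerate}
\item[(i)] $Q_{j,T}(x)\le\|x\|$ and $Q_{j,T}(x*y)\le Q_{j,T}(x)\|y\|$.
\item[(ii)] $Q_{j+i,T}(x)\le Q_{j,T}(x*V^i)$.
\item[(iii)] $Q_{0,D^sT}(x)\le Q_{j,T}(x)$, where $s=\lceil j/N\rceil$.
\item[(iv)] $Q_{j,T}(x)=\|x\|$ for $T\le1$, and $Q_{j,T}(x)\to0$ as $T\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}[\bf Proof.]
Part (i) holds because the class of test functions is translation invariant. If $f$ is a $(j+i,T)$ test function, then $f'(z)=\max_{t\in iU}f(z+t)$ is a $(j,T)$ test function, and $f(z)\le f'(z+t)$ for $t\in iU$. This gives (ii). The set $U_j\subset(s+1)U_0$ is covered by $D^s$ translates of $U_0$, so $f^{[j]}$ is at most a sum of $D^s$ translates of $f^{[0]}$. This gives (iii). For $T\le1$ the condition on $f^{[j]}*\kappa$ is automatic, while in general it implies $\|f\|_\infty\int_{U_0}\kappa\le1/T$. This gives (iv).
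\end{proof}

The following is a duality statement of the type of Strassen's theorem on marginals (\cite{St}). For a measure $\pi$ on $G\times G$ we denote its marginals by $\pi_1$ and $\pi_2$.

\begin{lemma}\label{Lcoup}
Let $x\in M(G)$ be positive with $Q_{j,T}(x)\le a$, where $0<a\le1$. There are positive measures $\pi$ on $R=\{(s,t):s-t\in U_j\}$ and $\tau$ on $G$ such that
\[
\pi_1\le x,\qquad\|\pi\|\ge\|x\|-a,\qquad\pi_2\le\tau*\kappa,\qquad\|\tau\|\le T.
\]
\end{lemma}

\begin{proof}[\bf Proof.]
Let $\mc K$ be the set of positive measures dominated by some $y+\pi_1$, where $y\ge0$, $\|y\|\le1$, and $\pi\ge0$ is a measure on $R$ with $\pi_2\le\tau*\kappa$ for some $\tau\ge0$ of norm at most $T$. This set is convex. It is weak$^*$ compact, because both projections of $R$ onto $G$ are proper maps.

Let $0\le f\in C_0(G)$. Clearly $\sup_{y\in\mc K}\int f\,dy\ge\|f\|_\infty$. Given $\e>0$, uniform continuity provides a Borel map $t:G\to U_j$ with finitely many values such that $f(z+t(z))\ge f^{[j]}(z)-\e$. Using the images of the measures $T\delta_s*\kappa$ under $z\mapsto(z+t(z),z)$, we see that the same supremum is at least $T\|f^{[j]}*\kappa\|_\infty$. The hypothesis therefore gives
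\[
\int f\,dx\le a\max\big\{\|f\|_\infty,\ T\|f^{[j]}*\kappa\|_\infty\big\}\le a\sup_{y\in\mc K}\int f\,dy.
\]
Since $\mc K$ is stable under restriction to Borel sets, the inequality between the outer terms extends to all real $f\in C_0(G)$. By the Hahn--Banach theorem $x/a\in\mc K$, say $x\le ay+a\pi_1$. The measure $x\wedge a\pi_1$ has norm at least $\|x\|-a$, and it equals $p\pi_1$ for a Borel function $p$ with $0\le p\le1$. Replace $\pi$ by $p(s)\,d\pi(s,t)$.
\end{proof}

\begin{proposition}[basic inequality]\label{Pbasic}
Let $u=(u_\iota)$ be a probability with $h(u)\ge1-\eta$. There is $L_0$ such that the following holds for almost all $\iota$. If $L\ge L_0$ and $(u_\iota,L,j,T)$ is a spread quadruple of cost $\Phi$, then there is an admissible quadruple of cost at most $\Phi/2$.
\end{proposition}

\begin{proof}[\bf Proof.]
Take $v,i,b$ from Lemma \ref{Lexp}. Consider an index for which the conclusion of that lemma holds, $v_\iota\in\mc F_\iota$, and $D^{4i/N}\le q^{-1/12}$. Put $L'=b\lceil L/(2b)\rceil$, so that $L\le2L'<L+2b$.

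In \eqref{eqexp}, the terms with $l<2L'$ have total norm at most $q^{-L'/2}r^{L'/2}$, and $r^{L'/2}\le q^{2L'}\le q^L$. For $l\ge2L'$ we have $Q_{j,T}(e_l*u_\iota^l)\le q^L\|e_l\|$. Together with Lemma \ref{LQ}(ii) this gives
\[
Q_{j+iL',T}(v_\iota^{L'})\le Q_{j,T}\big((v_\iota*V_\iota^i)^{L'}\big)\le2q^{L-L'/2}\le2q^{3L'/2-2b}.
\]
If $L$ is large in terms of $b$ and $q$, the right side is at most $q^{L'}$, and $L'\le2L/3$. Then $(v_\iota,L',j+iL',T)$ is admissible, and its cost is
\[
\Phi\,q^{L-L'}D^{4iL'/N}\le\Phi\,q^{L/3-L/12}=\Phi\,q^{L/4}.
\]
This is at most $\Phi/2$ for large $L$.
\end{proof}

\begin{proposition}\label{Pinv}
There are nonnegative unit vectors $\xi_\iota\in L^2(G)$ such that the density $\sigma=(\xi_\iota^2)$ satisfies $|\theta|(\sigma)=1$, and
\[
\lim\|m_\iota*\xi_\iota\|_2\ge q^3.
\]
\end{proposition}

\begin{proof}[\bf Proof.]
For almost all $\iota$ the set $\mc F_\iota$ is nonempty. By Lemma \ref{LQ}(iv), admissible quadruples then exist and have cost at least $1$. Choose one, $(u,L,j,T)$, whose cost $\Phi$ is less than twice the infimum. We again suppress the index.

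If $j>N$, then $\lceil j/N\rceil\le2j/N$, and Lemma \ref{LQ}(iii) gives an admissible quadruple of cost at most $\Phi D^{-2j/N}\le\Phi/4$. So $j\le N$, and $U_j\subset2U_0$. Next, $h(u)\ge1-\eta$ by Proposition \ref{Pdom}(i). The basic inequality shows that $L$ is bounded for almost all $\iota$. We may therefore assume that $L$ does not depend on $\iota$.

The element $x=(hu)^L$ satisfies $h(x)=\|x\|\ge(1-\eta)^L>q^L$, and it has a representative dominated by $u^L$. Apply Lemma \ref{Lcoup} to this representative, with $a=q^L$, and put $\lambda=\tau*\kappa$. In $\M$ we have $h(\pi_1)=\|\pi_1\|>0$. Since $U_j\subset2U_0$, we also have $\pi_1*V_0=\pi_2*V_0$. As $|\theta|(V_0)=1$ and $h\le|\theta|$, it follows that
\begin{equation}\label{eqcarry}
|\theta|(\pi_2*m^l)=\|\pi_2*m^l\|\qquad(l\ge0).
\end{equation}

The function $\lambda$ inherits \eqref{eqkappa}, and $\pi_2\le\lambda$. Hence $\pi_2*m^l\le(1+\e_\iota)^l\lambda$. Define $\zeta_l=(\pi_2*m^l)/\sqrt\lambda$, with the value $0$ where $\lambda=0$. Then
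\begin{equation}\label{eqzeta}
\zeta_l^2\le(1+\e_\iota)^l\,\pi_2*m^l,\qquad\zeta_{l+1}\le(1+\e_\iota)^{1/2}\,m*\zeta_l.
\end{equation}
So the numbers $A_l=\lim\|\zeta_l\|_2$ satisfy $1\ge A_0\ge A_1\ge\cdots$.

\begin{claim}
$A_l>q^{3l}$ for some $l$.
\end{claim}

\begin{proof}[\bf Proof of the claim.]
Let $f$ be a $(j,Tq^{2l})$ test function. Then $\int f^{[j]}\lambda\le q^{-2l}$. Using $\pi$ and the Cauchy--Schwarz inequality, we get
\[
\int f\,d(\pi_1*m^l)\le\int f^{[j]}\,d(\pi_2*m^l)=\int f^{[j]}\sqrt\lambda\,\zeta_l\le q^{-l}\|\zeta_l\|_2.
\]
The probability $u'=\pi_1*m/\|\pi_1\|$ has $h(u')=1$, and by Lemma \ref{LQ}(i)
\[
Q_{j,Tq^{2l}}\big((u')^l\big)\le q^{-l}\|\zeta_l\|_2/\|\pi_1\|.
\]
Suppose the claim is false. Then for each large $l$ the quadruple $(u',l,j,Tq^{2l})$ is spread for almost all $\iota$. Its cost is at most $\Phi$. The basic inequality, applied to $u'$, gives an admissible quadruple of cost at most $\Phi/2$. This contradicts the choice of $\Phi$.
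\end{proof}

Take the least $l$ as in the claim. Then $l\ge1$, $A_{l-1}>0$ and $A_l>q^3A_{l-1}$. Put $\xi=\zeta_{l-1}/\|\zeta_{l-1}\|_2$. The second inequality in \eqref{eqzeta} gives $\lim\|m*\xi\|_2\ge q^3$. The first shows that $\sigma$ is dominated by a multiple of $\pi_2*m^{l-1}$, so $|\theta|(\sigma)=1$ by \eqref{eqcarry}.
\end{proof}

\section{Proper Segal algebras do not factor weakly}

We keep $\M$, $\theta$, $V$ and $h$ from Notation \ref{Nset}. They do not depend on $q$ or $m$, so Proposition \ref{Pinv} is available for every $q<1$ close to $1$ and every probability $m$ with $h(m)=1$. We use it to approximate $\theta$ by elements of $\Gamma$, and then we prove the two theorems. A family $(\gamma_\iota)$ in $\Gamma$ defines the character $\gamma(x)=\lim\widehat{x_\iota}(\gamma_\iota)$ of $\M$. Such characters will be called Fourier characters.

\begin{lemma}\label{Lfour}
For every finite $E\subset\M$ and every $\e>0$ there is a Fourier character $\gamma$ such that, for all $x\in E$,
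\[
|\gamma(hx)-\theta(hx)|<\e,\qquad\big|\gamma\big((1-|\theta|)x\big)\big|<\e.
\]
\end{lemma}

\begin{proof}[\bf Proof.]
Choose a probability $m$ with $h(m)=1$ such that a multiple of $m$ dominates $|hx|$ for all $x\in E$. Let $\e'>0$. Apply Proposition \ref{Pinv} to $\frac12(\delta_0+m)$, with $2q^6-1>1-\e'$. Expanding the square of the norm, we obtain nonnegative unit vectors $\xi$, with $\sigma=\xi^2$, such that
\[
|\theta|(\sigma)=1,\qquad\lim\langle m*\xi,\xi\rangle>1-\e'.
\]
Let $g$ represent $\theta$ on $m'+m'*m'$, where $m'=\frac12(m+\sigma)$. Since $|\theta|(m')=1$, we may take $|g|=1$. Put $u=\overline gm$ and $\zeta=\overline g\xi$. Then
\[
|\langle u*\zeta,\zeta\rangle-\langle m*\xi,\xi\rangle|\le\iint|g(s+t)-g(s)g(t)|\,\xi(s)\xi(s+t)\,ds\,dm(t).
\]
The right side tends to $0$, by the Cauchy--Schwarz inequality and \eqref{eqmult} for $m'$. So $\lim\operatorname{Re}\langle u*\zeta,\zeta\rangle>1-\e'$.

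Next, let $y=(1-|\theta|)x$ with $x\in E$. Since $|\theta|$ is an idempotent character, $|\theta|(|y|*\sigma)=0$. For every family $t=(t_\iota)$ in $G$ we have $|\theta|(\delta_t)=1$, because $\delta_t*\delta_{-t}=\delta_0$, and hence $|\theta|(\delta_t*\sigma)=1$. Thus $|y|*\sigma$ and $\delta_t*\sigma$ are disjoint in $\M$. As $t$ is arbitrary,
\[
\lim\ \sup_{t\in G}\int\sqrt{(|y|*\sigma)(\delta_t*\sigma)}=0.
\]
We have $(|y|*\xi)^2\le\|y\|\,|y|*\sigma$ pointwise, and therefore
\[
\|y*\zeta\|_2^2\le\int\langle|y|*\xi,\delta_t*\xi\rangle\,d|y|(t)\longrightarrow0.
\]

By Plancherel's theorem, for almost all $\iota$ the function $\operatorname{Re}\widehat u-\sum_y|\widehat y|^2$ has mean greater than $1-\e'$ with respect to the probability $|\widehat\zeta|^2\,d\gamma$ on $\Gamma$. Here the sum is over the finitely many elements $y$ considered above. Choose $\gamma_\iota$ at which this function exceeds $1-\e'$. The resulting Fourier character satisfies $|\gamma(y)|^2\le\e'$ and
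\[
|\gamma-\theta|^2(m)=2-2\operatorname{Re}\gamma(u)\le2\e'.
\]
For small $\e'$ it has the required properties.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thB}.]
We derive a contradiction from the assumptions made at the beginning of section 3. The sets $W_\iota=\{\gamma\in\Gamma:|\widehat{V_\iota}(\gamma)|\ge1/2\}$ are compact. By Corollary \ref{Csep}(v) there is $f=(f_\iota)\in B(\M)$ with $\widehat{f_\iota}\ge c^2$ on $W_\iota$.

Apply Lemma \ref{Lfour} to all finite sets $E$ containing $V$ and all $\e<1/2$, and let $\psi\in\Delta$ be a cluster point of the resulting net. Since $hV=V$ and $\theta(V)=1$, each member $\gamma$ of the net has $\gamma_\iota\in W_\iota$ for almost all $\iota$. So $\gamma(f)\ge c^2$. It follows that $\psi(f)\ge c^2$, and hence $\psi\notin Z$.

On the other hand, $h\psi=h\theta$ and $(1-|\theta|)\psi=0$. The regular element $\chi=\theta h$ of $Z$ therefore satisfies
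\[
|\chi|+|\chi-\psi|=h+(1-h)|\psi|\le|\theta|.
\]
Since $\theta\in Y$, Lemma \ref{Lheight}(ii) gives $\psi\in Z$. This contradiction proves the theorem.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thA}.]
The implication $(1)\Rightarrow(2)$ is Cohen's theorem (\cite{Co}), and $(2)\Rightarrow(3)\Rightarrow(4)$ are trivial.

Assume (4). Let $F_n$ be the closure in $S$ of the set of all $n\sum_{j=1}^nf_j*g_j$ with $f_j,g_j\in B$. These sets are balanced and increasing, and $F_n+F_n\subset F_{2n}$. So $X=\bigcup_nF_n$ is a linear subspace which contains $S^2$. Suppose that $X\ne S$, and let $e_1,e_2,\ldots$ be a finite or countable basis of an algebraic complement of $X$. The closed sets
\[
F_n+\Big\{\sum_{j\le n}z_je_j:|z_j|\le n\Big\}
\]
cover $S$, and the coordinate functional of $e_1$ is bounded on each of them. By Baire's theorem this functional is continuous. It vanishes on the dense subspace $S^2$, which is absurd. Thus $X=S$. By Baire's theorem again, some $F_n$ has interior. Then $F_{2n}$ is a neighbourhood of $0$, and $B\subset F_k$ for a large $k$. This gives (F), and (1) follows from Theorem \ref{thB}.

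It remains to compare (3) and (5). If $S^2\ne S$, then any hyperplane containing $S^2$ is a dense maximal ideal. If $S^2=S$, then the quotient of $S$ by a maximal ideal is a simple commutative algebra with nonzero product, hence a field. The ideal is then modular and maximal, so it is closed.
\end{proof}

\end{document}
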